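\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{notation}[thm]{Notation}
\newtheorem{asswlog}[thm]{Assumption w.l.o.g.}
\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*), leftmargin=*}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\hch}{\widehat{ch}}
\DeclareMathOperator{\tr}{tr}
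\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}

\title[Harmonic metrics on Higgs sheaves, via curves]{Harmonic metrics on Higgs sheaves over klt spaces, via curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greb, Kebekus, Peternell and Taji that
characterises the Higgs sheaves on the smooth locus of a projective klt space
which come from tame, purely imaginary harmonic bundles.  The metric is glued
from the harmonic metrics on complete intersection curves.  The argument uses
neither the minimal model program nor any existence theorem for harmonic metrics
on non-compact manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result of this paper}

By the work of Hitchin and Simpson, a Higgs bundle on a projective manifold
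carries a harmonic metric precisely when it is polystable and its first two
Chern characters vanish against the polarisation.  The uniformisation of minimal
models calls for a singular version of this statement, in which the Higgs sheaf
lives on the smooth locus only.  Greb, Kebekus, Peternell and Taji found such a
version.  Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Thm.~1.2]{GKPT20}, see Theorem~\ref{thm:existence}}]\label{thm:main}
  Consider a projective klt space $X$ of dimension $n \geq 2$, an ample divisor
  $H$ on $X$, and a reflexive Higgs sheaf $(\sE,\theta)$ on $X_{\reg}$.  Write
  $\sE_X$ for the reflexive sheaf on $X$ that extends $\sE$.  The two conditions
  below are equivalent.
  \begin{enumerate}
  \item The pair $(\sE,\theta)$ is $H$-(poly)stable, and
    $$
    \hch_1(\sE_X)\cdot[H]^{n-1} = \hch_2(\sE_X)\cdot[H]^{n-2} = 0.
    $$
  \item The pair $(\sE,\theta)$ is locally free and underlies a tame, purely
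    imaginary harmonic bundle with (semi)simple flat connection.
  \end{enumerate}
\end{thm}

\begin{rem}
  Here $\hch_\bullet$ are the $\bQ$-Chern characters.  All that we need to know
  about them, and about klt singularities, is stated in Fact~\ref{fact:Q}.
\end{rem}

\subsection{Earlier proofs}

The proof in \cite{GKPT20} cuts $X$ down to a surface.  To return to $X$, it
shows that the Higgs bundles underlying tame, purely imaginary harmonic bundles
form a bounded family.  This step, like the converse implication, uses maximally
quasi-\'etale covers \cite{GKP16} and the nonabelian Hodge correspondence for
klt spaces \cite{GKPT19a}.  Both rest on the minimal model program.  On the
surface, one passes to an equivariant resolution of a Galois cover, perturbs the
polarisation, and descends a flat connection.  In both parts, the metric is
recovered from a local system by the theory of Jost--Zuo and Mochizuki on
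quasi-projective manifolds \cite{JZ97, Moc07}.

More recently, C.~Zhang, S.~Zhang and X.~Zhang \cite{ZZZ26} have treated compact
K\"ahler klt spaces, which our method does not reach.  They run the
Hermitian--Yang--Mills flow on an orbifold modification, with uniform estimates
for degenerating K\"ahler metrics, and again use maximally quasi-\'etale covers.

\subsection{Idea of the proof}

None of these tools is needed here.  Our main inputs are the theorems of Hitchin
and Simpson on \emph{smooth projective} curves and surfaces, and the restriction
theorem of Mehta--Ramanathan type that is also used in \cite{GKPT20}.

Suppose that $(\sE,\theta)$ is stable, and fix a non-zero vector $e$ in the
fibre over a suitable point $x_0$.  On a general complete intersection curve $C$
through $x_0$ there is exactly one harmonic metric $h_C$ with $|e|=1$.  We set
$$
h(x) := h_C(x), \qquad \text{where $C$ is any such curve through $x$.}
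$$
If just one equation of $C$ is varied, then $C$ moves inside a surface.
Simpson's theorem, applied on a smooth finite cover of that surface, shows at
once that $h$ is well-defined and that it is harmonic.  The curves fill $X$ up
to codimension two, and a Hartogs-type argument extends $h$ to $X_{\reg}$.
Tameness then turns out to be automatic.

Several ideas are borrowed.  Applying Simpson's theorem on a cover of a complete
intersection surface is the strategy of \cite{GKPT20}.  Our cover is a special
case of a construction of Kresch and Vistoli \cite{KV04}.  Mochizuki patches
harmonic metrics along hypersurface sections in his Kobayashi--Hitchin
correspondence, see \cite{Moc06} and \cite[Sect.~5.3]{Moc09}.  The extension
theorem of Grauert and Remmert is used in \cite{ZZZ26} to handle harmonic
metrics without growth conditions.  The techniques of
Section~\ref{sec:harmonic}, including the use of energy bounds to control the
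eigenvalues of a Higgs field, are standard in the theory of harmonic maps.

\subsection{Structure of the paper}

Section~\ref{sec:notation} states the algebraic facts that we quote.
Section~\ref{sec:harmonic} recalls the compact theory of harmonic bundles and
proves four general properties, none of which involves klt singularities.
Section~\ref{sec:surfaces} deals with surfaces, and the metrics are glued in
Section~\ref{sec:existence}.

\section{Notation and standard facts}\label{sec:notation}

\subsection{Global conventions}

Varieties are complex and irreducible, and sheaves on varieties are algebraic.
An open subset is \emph{big} if its complement is a Zariski-closed set of
codimension at least two.  ``General'' means ``in a suitable dense, Zariski-open
set''.  A \emph{cover} is a finite, surjective morphism of normal varieties, and
$f^{[*]}$ denotes the double dual of the pull-back.  We identify locally free
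sheaves with vector bundles.

\subsection{Complete intersections}

\begin{notation}\label{not:ci}
  Let $X$ be a normal, projective variety of dimension $n \geq 2$, let $H$ be
  very ample, and let $m_1, \dots, m_{n-1}$ be positive integers.  For a tuple
  $b = (s_1, \dots, s_{n-1})$ of sections $s_j \in H^0(X, \sO_X(m_jH))$,
  consider the zero schemes
  $$
  C_b := \{ s_1 = \dots = s_{n-1} = 0 \} \quad\text{and}\quad
  S_{b,j} := \{ s_l = 0 \text{ for all } l \neq j \}.
  $$
  If $n=2$, then $S_{b,1} = X$.
\end{notation}

\begin{fact}[General curves]\label{fact:curves}
  Let $U \subseteq X_{\reg}$ be big.  For general $b$, the scheme $C_b$ is a
  smooth, connected curve in $U$.  The tangent lines of these curves are dense
  among all tangent lines of $U$.  If a given rational one-form has a pole along
  a divisor, then its restriction to a general $C_b$ has a pole.  \qed
\end{fact}

The first assertion is Bertini's theorem.  The others hold because the tuples
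through a varying point, or tangent line, form a vector bundle.  In particular,
a general $C_b$ meets a given prime divisor in general points and general
directions.

\subsection{Higgs sheaves}

A \emph{Higgs sheaf} on a manifold is a coherent sheaf $\sE$ with a linear map
$\theta : \sE \to \sE \otimes \Omega^1$ such that $\theta \wedge \theta = 0$.
It is a \emph{Higgs bundle} if $\sE$ is locally free.  Restrictions and
pull-backs always carry the induced Higgs field.

Let $X$ be normal and projective of dimension $n$, with $H$ ample.  A torsion
free sheaf $\sF$ on $X_{\reg}$ has a \emph{degree} $c_1(\sF)\cdot[H]^{n-1}$,
where $c_1(\sF)$ is read as a Weil divisor class on $X$.  A torsion free Higgs
sheaf on $X_{\reg}$ is \emph{stable} if all non-zero, proper, saturated,
$\theta$-invariant subsheaves have smaller slope.  Generically invariant
subsheaves give the same notion, since their saturations are invariant.  Direct
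sums of stable Higgs sheaves of equal slope are \emph{polystable}.

\begin{fact}[{Restriction theorem, \cite[Thm.~6.1]{GKPT19a}}]\label{fact:restriction}
  Let $X$ be normal and projective with $\dim X \geq 2$, let $H$ be ample, and
  let $(\sE,\theta)$ be a stable, torsion free Higgs sheaf on $X_{\reg}$.  If
  $m \gg 0$ and $D \in |mH|$ is general, then $D$ is a normal variety with
  $D_{\reg} = D \cap X_{\reg}$, and $(\sE,\theta)|_{D_{\reg}}$ is torsion free
  and stable.  \qed
\end{fact}

We also use that stability is Zariski-open in algebraic families of Higgs
bundles on smooth, projective curves.  The proof for vector bundles,
\cite[Prop.~2.3.1]{HL10}, applies because $\theta$-invariance is a closed
condition on the relative Quot scheme.

\subsection{KLT spaces and $\bQ$-Chern classes}

A normal variety $X$ is a \emph{klt space} if $(X,\Delta)$ is klt for some
effective $\bQ$-divisor $\Delta$.  The next statement records how $\bQ$-Chern
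numbers are constructed; see \cite[Part~I]{Mum83} and \cite[Sect.~3 and
Thm.~3.13]{GKPT19b}.  For the singularities of $S$, see \cite[Prop.~4.18 and
Lem.~5.17]{KM98}.

\begin{fact}[$\bQ$-Chern numbers]\label{fact:Q}
  In Notation~\ref{not:ci}, let $X$ be a klt space and $\sE_X$ a reflexive sheaf
  on $X$.  Then $\hch_1(\sE_X)\cdot[H]^{n-1}$ is the degree of $\sE_X$.  For
  general $b$, each $S = S_{b,j}$ is an irreducible surface with quotient
  singularities, and has a cover $f : Y \to S$ such that $f^{[*]}\sE_X$ is
  locally free and
  \begin{equation}\label{eq:Q}
    ch_2\bigl(f^{[*]}\sE_X\bigr) =
    \deg f \cdot \prod\nolimits_{l \neq j} m_l \cdot \hch_2(\sE_X)\cdot[H]^{n-2}.
  \end{equation}
\end{fact}

\begin{rem}\label{rem:Q}
  Equation~\eqref{eq:Q} then holds for \emph{every} cover of $S$ by a smooth
  surface.  Indeed, reflexive sheaves on smooth surfaces are locally free.  On a
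  third cover that dominates both, the pull-backs of the two bundles agree
  outside a finite set and are therefore isomorphic.
\end{rem}

\section{Harmonic bundles}\label{sec:harmonic}

\begin{defn}[Harmonic metric]
  Let $h$ be a Hermitian metric on a Higgs bundle $(\sE,\theta)$.  Write
  $\partial + \dbar$ for its Chern connection and $\theta^*$ for the adjoint of
  $\theta$, and set
  $$
  D' := \partial + \theta^*, \qquad D'' := \dbar + \theta, \qquad \nabla_h := D' + D''.
  $$
  If $\nabla_h$ is flat, we call $h$ \emph{harmonic} and $(\sE,\theta,h)$ a
  \emph{harmonic bundle}.
\end{defn}

The formation of $\nabla_h$ commutes with holomorphic pull-back, so pull-backs
of harmonic metrics are harmonic.

\subsection{Projective curves and surfaces}

The following two facts are classical; see \cite{Hit87}, \cite[Thm.~1, Lem.~3.2
and Prop.~3.4]{Sim88} and \cite[Thm.~1 and Lem.~1.2]{Sim92}.

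\begin{fact}[Curves]\label{fact:HS1}
  On a smooth, projective curve, a stable Higgs bundle of degree zero has a
  harmonic metric, unique up to a constant factor.  In any harmonic bundle on
  such a curve, $\theta$-invariant holomorphic subbundles have degree $\leq 0$,
  and the following are equivalent for a smooth subbundle $F$ with orthogonal
  projection $\pi$.
  \begin{enumerate}
  \item The subbundle $F$ is holomorphic, $\theta$-invariant and of degree zero.
  \item The subbundle $F$ is $\nabla_h$-invariant.
  \item We have $D''\pi = 0$.
  \end{enumerate}
  In particular, the Higgs bundle is stable if and only if $\nabla_h$ is
  simple.  \qed
\end{fact}

\begin{fact}[Surfaces]\label{fact:HS2}
  Let $(\sE,\theta)$ be a Higgs bundle on a smooth, projective surface, stable
  and of degree zero for some ample divisor.  Then $ch_2(\sE) \leq 0$.  If
  equality holds, then $(\sE,\theta)$ has a harmonic metric.  \qed
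\end{fact}

\begin{lem}[Smooth dependence on parameters]\label{lem:family}
  Let $\cC \to B$ be a smooth family of connected, projective curves over a
  manifold, and let $(\sE,\theta)$ be a Higgs bundle on $\cC$ that is stable of
  degree zero on every fibre.  Let $e$ be a nowhere vanishing section of $\sE$
  along a section of $\cC \to B$.  Then the harmonic metrics $h_b$ on the
  fibres, normalised by $|e| = 1$, form a smooth metric on $\sE$.
\end{lem}
\begin{proof}
  Near a given point $o \in B$, trivialise the family and the bundle
  differentiably.  For an $h_o$-self-adjoint endomorphism $u$, let $R(b,u)$ be
  the curvature of $\nabla_{h_o \exp(u)}$ on the fibre over $b$.  The two-form
  $$
  \Phi(b,u) := i \exp(u/2)\, R(b,u) \exp(-u/2)
  $$
  has $h_o$-self-adjoint values, and $\int \tr \Phi = 0$ because the degree is
  zero.  Fix a K\"ahler form $\omega$ on the fibre over $o$.  By
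  \cite[Lem.~3.1]{Sim88}, the derivative of $\Phi$ with respect to $u$ at
  $(o,0)$ is
  $$
  u \mapsto i D''D'u = \bigl((D')^*D'u\bigr)\,\omega.
  $$
  This operator is elliptic and formally self-adjoint.  Any $u$ in its kernel
  satisfies $D'u=0$.  Taking adjoints gives $D''u=0$, so $u$ is a scalar by
  stability.  The derivative is thus an isomorphism from
  $\{u \in C^{k+2,\alpha} : \int \tr u \cdot \omega = 0\}$ to
  $\{\Phi \in C^{k,\alpha} : \int \tr \Phi = 0\}$.  The implicit function
  theorem gives fibrewise harmonic metrics near $o$ that are jointly of class
  $C^k$.  After normalisation, they equal the $h_b$ by uniqueness.  Since $o$
  and $k$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Extension in codimension two}

\begin{prop}[Extension of harmonic metrics]\label{prop:hartogs}
  Let $(\sE,\theta)$ be a reflexive Higgs sheaf on a complex manifold $M$, and
  let $Z \subset M$ be an analytic set of codimension at least two.  Assume that
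  over $M \setminus Z$, the sheaf $\sE$ is locally free and has a harmonic
  metric $h$.  Then $\sE$ is locally free on $M$, and $h$ extends to a harmonic
  metric.
\end{prop}
\begin{proof}
  We may assume that $M$ is a ball.  Then $M \setminus Z$ is simply connected.
  In a flat frame, $h$ becomes a map from $M \setminus Z$ to the space
  $N = \mathrm{GL}_r(\bC)/\mathrm{U}_r$ of positive Hermitian matrices, and
  \begin{equation}\label{eq:frame}
    \theta = -\tfrac12 h^{-1}\partial h, \qquad
    \dbar_{\sE} = \dbar + \tfrac12 h^{-1}\dbar h,
  \end{equation}
  where $\partial$ and $\dbar$ now act on entries.  Holomorphicity of $\theta$
  reads
  \begin{equation}\label{eq:pluri}
    2 h_{j\bar l} = h_j h^{-1} h_{\bar l} + h_{\bar l}\, h^{-1} h_j ,
  \end{equation}
  which says that $h$ is a harmonic map on every complex line.

  The space $N$ is complete, simply connected and non-positively curved, so its
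  distance function is convex on $N \times N$.  For any constant vector $v$ and
  $t > 0$, the function
  $$
  z \mapsto t^{-1} \dist\bigl(h(z+tv), h(z)\bigr)
  $$
  is therefore plurisubharmonic where defined.  So is $|dh(v)|$, its locally
  uniform limit on $M \setminus Z$ as $t \to 0$.  Plurisubharmonic functions are
  locally bounded above near analytic sets of codimension at least two
  \cite{GR56}.  Hence $|dh|$ is locally bounded near $Z$.  Since almost all
  segments avoid $Z$, the map $h$ extends to a locally Lipschitz map $M \to N$.

  There are cut-off functions that vanish near $Z$, tend to one, and have
  gradients tending to zero in $L^1_{\mathrm{loc}}$.  Consequently,
  \eqref{eq:pluri} holds on $M$ in the sense of distributions.  Summing over
  $j=l$ shows that $\Delta h$ is locally bounded.  Thus $h \in C^{1,\alpha}$,
  and Schauder estimates show inductively that $h$ is smooth.  By continuity,
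  \eqref{eq:frame} now defines a harmonic bundle on all of $M$.  Its sheaf of
  holomorphic sections agrees with $\sE$ outside $Z$, hence everywhere, because
  both sheaves are reflexive.
\end{proof}

\subsection{Harmonic bundles on smooth loci}

In this subsection, $X$ is any normal, projective variety of dimension
$n \geq 2$, the divisor $H$ is very ample, and $(\sE,\theta)$ is an algebraic
Higgs bundle of rank $r$ on $X_{\reg}$ with a harmonic metric $h$.

\begin{prop}[Stability and simplicity]\label{prop:stable}
  The Higgs bundle $(\sE,\theta)$ is polystable of degree zero, and $\nabla_h$
  is semisimple.  The former is stable if and only if the latter is simple.
\end{prop}
\begin{proof}
  The degree vanishes because $\sE$ is flat on a general curve $C_b$.  A
  saturated, $\theta$-invariant subsheaf is a subbundle over a big open set $U$.
  It has degree $\leq 0$ by Fact~\ref{fact:HS1}, applied on a curve
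  $C_b \subset U$.

  Let $F$ be either such a subsheaf of degree zero, or a flat subbundle (in
  which case $U = X_{\reg}$).  Let $\pi$ be the orthogonal projection onto $F$
  over $U$.  By Fact~\ref{fact:HS1}, the one-form $D''\pi$ vanishes on all
  general curves $C_b$, so $D''\pi = 0$ by Fact~\ref{fact:curves}.  Thus $\pi$
  is holomorphic and commutes with $\theta$.  It extends to the reflexive sheaf
  $\sE_X$ and is algebraic by GAGA.  Taking adjoints gives $D'\pi = 0$, so $\pi$
  is also flat.

  In either case, $\sE = F \oplus F^{\perp}$ is therefore a decomposition of
  both the algebraic Higgs bundle and the flat bundle, with harmonic summands.
  All assertions follow by induction on the rank.
\end{proof}

\begin{defn}[Tame and purely imaginary bundles]
  The harmonic bundle is \emph{tame and purely imaginary} if there is a smooth,
  projective compactification $\overline X$ of $X_{\reg}$ with simple normal
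  crossing boundary $D$, and a locally free extension $\overline\sE$ of $\sE$,
  such that $\theta$ extends to a map
  $\overline\sE \to \overline\sE \otimes \Omega^1_{\overline X}(\log D)$ whose
  residues have all their eigenvalues in $i\mathbb{R}$.
\end{defn}

This is the notion used in \cite[Sect.~3.1]{GKPT20}.  As recalled there, the
choice of compactification plays no role.

\begin{prop}[Tameness is automatic]\label{prop:tame}
  The harmonic bundle $(\sE,\theta,h)$ is tame and purely imaginary.  In fact,
  its residues are nilpotent.
\end{prop}
\begin{proof}
  \emph{Step 1: Finite energy on curves.}  Flatness implies that $\theta$ and
  $\theta^*$ are closed for the Chern connection.  The semipositive form
  $\eta := i \tr(\theta \wedge \theta^*)$ is therefore closed.  We claim that it
  has finite integral over $\Gamma \cap X_{\reg}$, for every irreducible curve
  $\Gamma \subset X$ that meets $X_{\reg}$.

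  Choose a tuple of $n-1$ sections of a high multiple of $H$ that vanish on
  $\Gamma$ and have independent differentials along a cofinite subset
  $\Gamma^\circ \subseteq \Gamma \cap X_{\reg}$.  Approximate it by general
  tuples $b_\nu$.  The compact curves $C_{b_\nu} \subset X_{\reg}$ belong to one
  connected, smooth family, so $c := \int_{C_{b_\nu}} \eta$ does not depend on
  $\nu$.  Every compact part of $\Gamma^\circ$ is a $C^1$-limit of parts of the
  $C_{b_\nu}$.  Since $\eta \geq 0$, we obtain
  $\int_{\Gamma^\circ} \eta \leq c$.

  \emph{Step 2: Eigenvalues.}  Let $(\overline X, D)$ be any smooth, projective
  compactification with simple normal crossing boundary.  The components of
  $\theta$ commute, so they become simultaneously triangular over a finite
  extension of $\bC(X)$.  Let $g : W \to \overline X$ be the normalisation in
  that field.  The diagonal entries of $g^*\theta$ are rational one-forms
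  $\lambda_1, \dots, \lambda_r$ on $W$, and
  $i \lambda_a \wedge \overline{\lambda_a} \leq g^*\eta$ on a dense,
  Zariski-open set.  By Step~1, the restriction of $\lambda_a$ to a general
  complete intersection curve of $W$ is square-integrable, so it has no poles.
  By Fact~\ref{fact:curves}, the $\lambda_a$ are regular on $W_{\reg}$.

  Over a general point of a component $\{z_1 = 0\}$ of $D$, the map $g$ has the
  local form $(z_1, \dots, z_n) = (w_1^d, w_2, \dots, w_n)$.  The vector fields
  $z_1\partial_{z_1}, \partial_{z_2}, \dots, \partial_{z_n}$ lift to
  $\frac1d w_1\partial_{w_1}, \partial_{w_2}, \dots, \partial_{w_n}$.
  Evaluating the $\lambda_a$ on these, we find the following.
  \begin{enumerate}
  \item\label{il:regular} For every local section $v$ of
    $\sT_{\overline X}(-\log D)$, the characteristic polynomial of $\theta(v)$
    has no poles along $D$, and hence has regular coefficients.
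  \item\label{il:nilpotent} The characteristic polynomial of
    $\theta(z_1\partial_{z_1})$ restricts to $T^r$ on $\{z_1 = 0\}$.
  \end{enumerate}

  \emph{Step 3: Extension.}  Write $\iota : X_{\reg} \to \overline X$ for the
  inclusion, and choose a coherent subsheaf of $\iota_*\sE$ that extends $\sE$.
  Let $\overline\sE$ be the subsheaf that it generates under the commuting
  operators $\theta(v)$, for $v \in \sT_{\overline X}(-\log D)$.  By
  \ref{il:regular} and the Cayley--Hamilton theorem, $\overline\sE$ is coherent.
  By construction, $\theta$ is logarithmic on it.

  Now replace $\overline X$ by a log resolution, isomorphic over $X_{\reg}$, of
  the closure of $X_{\reg}$ in the Grassmannian of rank-$r$ quotients of
  $\overline\sE$.  Replace $\overline\sE$ by its pull-back modulo torsion, which
  is locally free.  Logarithmic forms pull back to logarithmic forms, so
  $\theta$ remains logarithmic.  Its residues are nilpotent by
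  \ref{il:nilpotent}, applied to the new compactification.
\end{proof}

\section{Higgs bundles on surfaces with quotient singularities}\label{sec:surfaces}

\subsection{Smooth covers}

The construction below follows \cite[proof of Thm.~2.1]{KV04}.  We need the
additional statement on fundamental groups, which ensures that stable Higgs
bundles remain stable on the cover.

\begin{lem}[Smooth covers]\label{lem:cover}
  Let $S$ be a projective surface with quotient singularities, and let
  $C \subset S_{\reg}$ be a smooth, projective curve.  There exists a cover
  $f : Y \to S$ by a smooth surface such that the scheme $f^{-1}(C)$ is a
  smooth, connected curve and $\pi_1\bigl(f^{-1}(C)\bigr) \to \pi_1(C)$ is
  surjective.
\end{lem}
\begin{proof}
  Near a singular point, $S \cong \bB/G$, where $\bB \subset \bC^2$ is a ball
  and the finite group $G \subset \mathrm{U}_2$ acts freely outside the origin.
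  There, the graded algebra
  $$
  \mathscr{A} := \bigoplus\nolimits_{k \geq 0} \bigl(\Sym^k (\Omega^1_S \oplus \sO_S)\bigr)^{**}
  $$
  is the algebra of $G$-invariants of $\Sym(\Omega^1_{\bB} \oplus \sO_{\bB})$.
  Hence $\mathscr{A}$ is finitely generated, and $P := \Proj_S \mathscr{A}$ is a
  projective fourfold.  The projection $p : P \to S$ is a $\bP^2$-bundle over
  $S_{\reg}$, and $p^{-1}(\bB/G) \cong (\bB \times \bP^2)/G$.  As $G$ acts
  faithfully on $\bP^2 = \bP(\bC^2 \oplus \bC)$, the singular locus of $P$ has
  dimension at most one.

  Embed $P$ in a projective space, let $Y$ be its intersection with two general
  quadrics, and set $f := p|_Y$.  Then $Y$ avoids the singular locus and is a
  smooth, irreducible surface.  Containing a given variety of positive dimension
  imposes at least three conditions on a quadric.  The pairs of quadrics whose
  intersection with a given fibre of $p$ is infinite thus form a set of
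  codimension at least three.  Since $\dim S = 2$, the map $f$ is finite, and
  therefore surjective.

  Finally, $f^{-1}(C)$ is a general complete intersection curve in the
  $\bP^2$-bundle $p^{-1}(C)$.  By the theorems of Bertini and Lefschetz, it is
  smooth and connected, and its fundamental group surjects onto
  $\pi_1\bigl(p^{-1}(C)\bigr) = \pi_1(C)$.
\end{proof}

\subsection{Comparison of metrics on nearby curves}

Let $(\sE,\theta)$ be a Higgs bundle on a big, smooth, open set
$S^\circ \subseteq S$, and let $f : Y \to S$ be a cover by a smooth surface.
The reflexive extension $\sE_Y$ of $f^*\sE$ to $Y$ is locally free, and
$f^*\theta$ extends across the finitely many missing points.  We regard $\sE_Y$
as a Higgs bundle in this way.

\begin{prop}[Comparison]\label{prop:surface}
  Let $C \subset S^\circ$ be a smooth, projective curve that is ample on $S$,
  and assume that $(\sE,\theta)|_C$ is stable of degree zero.  Choose
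  $f : Y \to S$ as in Lemma~\ref{lem:cover}.  Then $ch_2(\sE_Y) \leq 0$.  In
  case of equality, $\sE_Y$ has a harmonic metric $h_Y$ with the following
  property.  If $C' \in |C|$ is close to $C$ and $h'$ is a harmonic metric on
  $(\sE,\theta)|_{C'}$, then $h_Y|_{f^{-1}(C')}$ is a constant multiple of
  $f^*h'$.
\end{prop}
\begin{proof}
  Set $A := f^{-1}(C)$, a smooth, ample divisor on $Y$.  By Fact~\ref{fact:HS1},
  the restriction $(\sE,\theta)|_C$ has a harmonic metric with irreducible
  monodromy.  Its pull-back to $A$ is harmonic and has the same monodromy group.
  Hence $\sE_Y|_A$ is stable of degree zero.

  A saturated, invariant subsheaf $0 \neq \sF \subsetneq \sE_Y$ restricts to an
  invariant subsheaf of $\sE_Y|_A$ of the same rank, so $c_1(\sF)\cdot[A] < 0$.
  Thus $\sE_Y$ is stable of degree zero with respect to $A$.
  Fact~\ref{fact:HS2} gives the inequality and, in case of equality, the metric
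  $h_Y$.

  For $C'$ close to $C$, the curve $A' := f^{-1}(C')$ is still smooth and
  connected, and $\sE_Y|_{A'}$ is still stable.  Its two harmonic metrics
  $h_Y|_{A'}$ and $f^*h'$ are therefore proportional.
\end{proof}

\section{Existence of harmonic structures}\label{sec:existence}

We prove Theorem~\ref{thm:main} in the following slightly more precise form.

\begin{thm}[Existence of harmonic structures]\label{thm:existence}
  For $X$, $H$ and $(\sE,\theta)$ as in Theorem~\ref{thm:main}, the following
  are equivalent.
  \begin{enumerate}
  \item\label{il:1} The pair $(\sE,\theta)$ is polystable, and
    $\hch_1(\sE_X)\cdot[H]^{n-1} = \hch_2(\sE_X)\cdot[H]^{n-2} = 0$.
  \item\label{il:2} Over some big open subset of $X_{\reg}$, the pair
    $(\sE,\theta)$ is locally free and has a harmonic metric.
  \item\label{il:3} The pair $(\sE,\theta)$ is locally free and underlies a
    tame, purely imaginary harmonic bundle with semisimple flat connection.
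  \end{enumerate}
  In this case, $(\sE,\theta)$ is stable if and only if the flat connection is
  simple.
\end{thm}

\subsection{Proof of Theorem~\ref*{thm:existence}}

Passing to a multiple, we may assume that $H$ is very ample.  The last assertion
is part of Proposition~\ref{prop:stable}, so three implications remain.

\subsection*{Implication \ref{il:1} $\Rightarrow$ \ref{il:2}, Step 1: Good curves, reduction to the stable case}

For the moment, let $(\sE,\theta)$ be any stable, reflexive Higgs sheaf of
degree zero on $X_{\reg}$.  Let $U \subseteq X_{\reg}$ be the big open set where
it is locally free.  Apply Fact~\ref{fact:restriction} $n-1$ times, in degrees
so large that the sections lift to $X$.  This gives integers
$m_1, \dots, m_{n-1} \geq 2$ and one tuple $b$ with the first of the following
properties.
\begin{itemize}
\item The scheme $C_b$ is a smooth, connected curve in $U$, and
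  $(\sE,\theta)|_{C_b}$ is stable of degree zero.
\item Every $S_{b,j}$ satisfies the conclusions of Fact~\ref{fact:Q}, and
  $S_{b,j} \cap U$ is smooth and big in $S_{b,j}$.
\end{itemize}
The first property is Zariski-open, and the second holds for general $b$.  Fix a
dense, Zariski-open set of tuples that have both, and call its members
\emph{good}.

Proposition~\ref{prop:surface} applies to $C_b \subset S_{b,j}$ whenever $b$ is
good.  Together with Remark~\ref{rem:Q}, it shows that
$\hch_2(\sE_X)\cdot[H]^{n-2} \leq 0$.  This number is additive in direct sums.
Every stable summand of a sheaf satisfying \ref{il:1} therefore satisfies
\ref{il:1} as well.  Since direct sums of harmonic metrics are harmonic, we may
make the following assumption.

\begin{asswlog}\label{ass:stable}
  The Higgs sheaf $(\sE,\theta)$ satisfies \ref{il:1} and is stable.
\end{asswlog}

\subsection*{Implication \ref{il:1} $\Rightarrow$ \ref{il:2}, Step 2: Curves through a base point}

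Choose a point $x_0$ on the curve of some good tuple, and a non-zero vector $e$
in the fibre of $\sE$ at $x_0$.  Let $V_j \subset H^0(X, \sO_X(m_jH))$ be the
space of sections that vanish at $x_0$.  The good tuples in
$V := V_1 \times \dots \times V_{n-1}$ form a non-empty, Zariski-open set $B$.
For $b \in B$, let $h_b$ be the harmonic metric on $(\sE,\theta)|_{C_b}$ with
$|e| = 1$.  Consider the projection
$$
q : \cC^\circ := \bigl\{ (b,x) \in B \times U : x \in C_b,\ x \neq x_0 \bigr\} \to U.
$$
By Lemma~\ref{lem:family}, the rule $(b,x) \mapsto h_b(x)$ is a smooth metric on
$q^*\sE$.

\begin{claim}\label{claim:q}
  The map $q$ is a submersion with connected fibres $B_x := q^{-1}(x)$, and its
  image $U^\circ$ is a big open set.  For every $x \in U^\circ$, the planes
  $T_xS_{b,1}$ with $b \in B_x$ are dense among the complex two-planes in
  $T_xX$.
\end{claim}
\begin{proof}
  As $m_j \geq 2$, the space $V_j$ contains all products of a linear form
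  vanishing at $x_0$ with a form of degree $m_j - 1 \geq 1$.  On
  $X \setminus \{x_0\}$, it therefore has no base points and separates points
  and tangent vectors.  Hence the pairs $(b,x) \in V \times (X \setminus \{x_0\})$
  with $x \in C_b$ form a vector bundle over $X \setminus \{x_0\}$, in which
  $\cC^\circ$ is Zariski-open.  This shows that $q$ is a submersion with
  connected fibres and Zariski-open image.  The statement on planes follows
  because a section in $V_j$ that vanishes at $x$ can have any differential
  there.

  Finally, let $Z \subset X$ be a prime divisor.  Since each $V_j$ defines an
  injective morphism on $Z \setminus \{x_0\}$, a general tuple in $V$ has a
  common zero on that $(n-1)$-dimensional variety.  Thus $U^\circ$ meets $Z$.
\end{proof}

\subsection*{Implication \ref{il:1} $\Rightarrow$ \ref{il:2}, Step 3: Gluing}

The next claim is the heart of the proof, and it establishes \ref{il:2}.

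\begin{claim}\label{claim:glue}
  There is a smooth metric $h$ on $\sE|_{U^\circ}$ with $h(x) = h_b(x)$ for all
  $(b,x) \in \cC^\circ$.  This metric is harmonic.
\end{claim}
\begin{proof}
  Fix $(b,x) \in \cC^\circ$, with $b = (s_1, \dots, s_{n-1})$, and an index $j$.
  For $s \in V_j$ close to $s_j$, let $b(s) \in B$ be the tuple obtained by
  replacing $s_j$ with $s$.  All the curves $C_{b(s)}$ lie on the surface
  $S := S_{b,j}$.

  Apply Proposition~\ref{prop:surface} to $C_b \subset S$.  By
  Assumption~\ref{ass:stable} and Remark~\ref{rem:Q}, we are in the case of
  equality, and obtain $f : Y \to S$ and $h_Y$.  Scale $h_Y$ so that $e$ has
  length one at some chosen point of $f^{-1}(x_0)$.  That point lies over every
  $C_{b(s)}$, so all the constants in Proposition~\ref{prop:surface} equal one:
  \begin{equation}\label{eq:key}
    h_Y(y) = h_{b(s)}\bigl(f(y)\bigr)
    \qquad \text{for $s$ close to $s_j$ and } y \in f^{-1}(C_{b(s)}).
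  \end{equation}

  Take $y \in f^{-1}(x)$, and let $s$ vary among the sections that vanish at
  $x$.  The left side of \eqref{eq:key} does not depend on $s$.  The smooth
  function $b' \mapsto h_{b'}(x)$ on $B_x$ therefore has vanishing derivative at
  $b$ in the directions of the $j$-th factor.  As $b$ and $j$ are arbitrary and
  $B_x$ is connected, the function is constant.  This defines $h$, which is
  smooth because $q$ is a submersion.

  Since $x$ is not a base point of $V_j$, the curves $C_{b(s)}$, with
  $s \in V_j$ close to $s_j$, fill a neighbourhood of $x$ in $S$.  Over this
  neighbourhood, \eqref{eq:key} says that $f^*h = h_Y$.  The metric $h_Y$ is
  harmonic and $f$ is \'etale over a dense set.  By continuity, the curvature of
  $\nabla_h$ vanishes on the plane $T_xS$.  By Claim~\ref{claim:q}, it then
  vanishes on every complex two-plane in $T_xX$.  Any two real tangent vectors
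  lie in such a plane, so $\nabla_h$ is flat.
\end{proof}

\subsection*{Implication \ref{il:2} $\Rightarrow$ \ref{il:3}}

By Proposition~\ref{prop:hartogs}, the sheaf $\sE$ is locally free and the
harmonic metric extends to all of $X_{\reg}$.  The resulting harmonic bundle is
tame and purely imaginary by Proposition~\ref{prop:tame}.  Its flat connection
is semisimple by Proposition~\ref{prop:stable}.

\subsection*{Implication \ref{il:3} $\Rightarrow$ \ref{il:1}}

Let $h$ be the harmonic metric.  Proposition~\ref{prop:stable} shows that
$(\sE,\theta)$ is polystable of degree zero.  Choose a general tuple $b$, and a
cover $f : Y \to S_{b,1}$ by a smooth surface as in Lemma~\ref{lem:cover}.  Then
$f^*h$ is a harmonic metric on $\sE_Y$ outside a finite set.  It extends to $Y$
by Proposition~\ref{prop:hartogs}.  The smooth bundle underlying $\sE_Y$ thus
carries a flat connection, so $ch_2(\sE_Y) = 0$.  Remark~\ref{rem:Q} gives
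$\hch_2(\sE_X)\cdot[H]^{n-2} = 0$.  This completes the proof of
Theorem~\ref{thm:existence}, and hence of Theorem~\ref{thm:main}.  \qed

\end{document}
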